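\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\im}{im}

\title[Circuits with the maximal number of positive solutions]{An elementary proof of the characterization of circuits with the maximal number of positive solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
El Hilany determined the circuits in $\R^n$ that support a polynomial system with $n+1$ non-degenerate positive solutions, the largest possible number. We give a short proof of his theorem which uses only linear algebra and calculus, and which applies directly to real exponents. The restrictions on the circuit come from a two-term recurrence for partial fractions. For the converse, we write down an explicit system of trinomials and apply the intermediate value theorem.
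\end{abstract}

\maketitle

\section{Introduction}

A \emph{circuit} in $\R^n$, $n\geq1$, is a set $\W=\{w_1,\ldots,w_{n+2}\}$ in which any $n+1$ points are affinely independent. It has a non-zero \emph{affine relation}
\[
\sum_{i=1}^{n+2}\lambda_iw_i=0,\qquad \sum_{i=1}^{n+2}\lambda_i=0,
\]
unique up to a scalar. We say that $\W$ \emph{supports} the system
\begin{equation}\label{sys}
\sum_{i=1}^{n+2}C_{ji}\,z^{w_i}=0\quad\text{for}\quad j=1,\ldots,n \tag{$\star$}
\end{equation}
if the real matrix $C=(C_{ji})$ has no zero column. A solution $z$ is \emph{positive} if it lies in $\R_{>0}^n$, and \emph{non-degenerate} if the Jacobian matrix of the system is invertible at $z$.

Khovanskii~\cite{Kho} bounded the number of non-degenerate positive solutions of any polynomial system in terms of its numbers of variables and monomials, and F.~Bihan and F.~Sottile~\cite{BS} improved his bound. For circuits the sharp bound is $n+1$, by a result of Bihan~\cite{B}. Necessary conditions for reaching it were found by Bihan and A.~Dickenstein~\cite{BD}, and B.~El Hilany obtained the following complete answer.

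\begin{theorem}[{\cite[Theorem 1.1]{EH}}]\label{main}
Let $\W$ be a circuit in $\R^n$ and let $s=\lceil (n+2)/2\rceil$. Then $\W$ supports a system with $n+1$ non-degenerate positive solutions if and only if, for some numbering of its points, its affine relation has the form
\[
\sum_{i=1}^{s}\alpha_iw_i=\sum_{i=s+1}^{n+2}\beta_iw_i
\]
with positive coefficients $\alpha_i$, $\beta_i$ such that
\begin{equation}\label{ineq}
\sum_{i=1}^{r}\alpha_i<\sum_{i=s+1}^{s+r}\beta_i<\sum_{i=1}^{r+1}\alpha_i\quad\text{for}\quad r=1,\ldots,\lfloor n/2\rfloor .
\end{equation}
\end{theorem}

For both parities of $n$, the inequalities \eqref{ineq} are exactly those of~\cite{EH}. We have corrected one index: the arXiv version of~\cite{EH} puts $\lfloor (n+2)/2\rfloor$ terms on the left side of the relation, which is one too few when $n$ is odd (see Example~\ref{ex}). The statement above is the one that Sections 3 and 4 of~\cite{EH} establish.

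The original proof first reduces to integer exponents. It then uses real dessins d'enfant for the ``only if'' direction and Viro's patchworking for the ``if'' direction. A second proof is contained in the work of Bihan, Dickenstein and J.~Forsg{\aa}rd~\cite{BDF}, which is the closest to ours. They bound the number of positive solutions by one plus the number of sign changes in the partial sums of the suitably ordered $\lambda_i$. To do so, they combine the criterion of P\'olya and Szeg\H{o}~\cite[Part V, 87 and 90]{PS} for a family of functions to obey Descartes' rule, a Fekete-type lemma on minors, and a computation of Wronskians. They prove sharpness by Viro's method for mixed subdivisions. Later accounts and refinements follow the same route to the bound or also use Wronskians, see~\cite{MR}, \cite[Section 11]{B2} and~\cite{B3}.

The rule of~\cite{BDF} is more general than Theorem~\ref{main}, and we do not reprove it. Our aim is to show that the theorem needs none of these tools. As in the earlier proofs, we begin by passing to a function $F$ of one variable and applying Rolle's theorem. These steps are known~\cite{BBS,B,BS}, and we prove what we use in Section~\ref{pre}. The simplification lies in the two steps that follow.

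For the ``only if'' direction, we use the fact that in the extremal case Rolle's theorem accounts for \emph{all} the roots of $F'$. So there are no roots left to bound, and it is enough to expand a product, one linear factor at a time (Section~\ref{onlyif}). The functions in which we expand are those of~\cite{BDF}. The induction step, which writes a linear factor in terms of the two extreme ones, is the device behind the classical recurrence for B-splines (see~\cite{dBP} for its history).

For the ``if'' direction, we compare $F$ with a piecewise linear zigzag (Section~\ref{if}). Replacing $\log(1+e^u)$ by $\max(0,u)$ is the idea underlying patchworking~\cite{V}, and linear factors of widely separated scales were already used in~\cite{PR,EH}. Here the error is at most $\log 2$, and this gives explicit coefficients with no subdivision and no passage to a limit.

\section{Technical preamble}\label{pre}

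We first restate the condition of Theorem~\ref{main} in terms of the partial sums $\mu_k=\lambda_1+\cdots+\lambda_k$. Note that $\mu_0=\mu_{n+2}=0$.

\begin{lemma}\label{L:alt}
The condition of Theorem~\ref{main} holds if and only if, for some numbering of $\W$ and some affine relation, we have
\begin{equation}\label{alt}
(-1)^{k-1}\mu_k>0\quad\text{for}\quad k=1,\ldots,n+1.
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{alt} holds, then $\lambda_k=\mu_k-\mu_{k-1}$ has sign $(-1)^{k-1}$ for all $k$. So under either condition we may write, after renumbering, $(\lambda_1,\lambda_2,\ldots)=(\alpha_1,-\beta_{s+1},\alpha_2,-\beta_{s+2},\ldots)$ with positive $\alpha_i$, $\beta_i$. Then \eqref{ineq} reads $\mu_{2r}<0<\mu_{2r+1}$. The only cases of \eqref{alt} that this can omit are $k=1$ and $k=n+1$, and they hold because $\mu_1=\lambda_1$ and $\mu_{n+1}=-\lambda_{n+2}$.
\end{proof}

Set $v(z)=(z^{w_1},\ldots,z^{w_{n+2}})$ and $K=\ker C$. The system \eqref{sys} says that $v(z)\in K$, and its Jacobian matrix is $C\cdot Dv(z)$. For the rest of this section, assume that $K$ has a basis of two vectors $A,B\in\R_{>0}^{n+2}$, and define
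\[
F(y)=\sum_{i=1}^{n+2}\lambda_i\log(A_iy+B_i)\quad\text{for}\quad y>0.
\]

\begin{proposition}[Gale duality]\label{gale}
The positive roots of $F$ are in bijection with the positive solutions $z$ of \eqref{sys} such that $v(z)\in\R_{>0}A+\R_{>0}B$. A root is simple if and only if the corresponding solution is non-degenerate.
\end{proposition}

\begin{proof}
The linear map $\R\times\R^n\to\R^{n+2}$, $(\sigma,\xi)\mapsto(\sigma+\langle w_i,\xi\rangle)_i$, is injective since $\W$ lies in no affine hyperplane. Its image is contained in the hyperplane $\lambda^\perp$, and hence equals it. Taking exponentials, we see that $(\tau,z)\mapsto\tau v(z)$ is a diffeomorphism from $\R_{>0}\times\R_{>0}^n$ onto
\[
M=\Big\{p\in\R_{>0}^{n+2}\ \Big|\ \sum_i\lambda_i\log p_i=0\Big\}.
\]
Thus $F(y)=0$ if and only if $yA+B=\tau v(z)$ for some pair $(\tau,z)$, which is then unique. Each ray of $\R_{>0}A+\R_{>0}B$ contains exactly one point $yA+B$, so this gives the bijection.

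At such a point, $Dv(z)$ is injective and the tangent hyperplane to $M$ is $T=\R v(z)\oplus\im Dv(z)$. Since $v(z)\in K$, the matrix $C\cdot Dv(z)$ is invertible if and only if $K\cap T=\R v(z)$. As $A$ and $v(z)$ form a basis of $K$, this means that $A\notin T$. By the equation of $M$, the last condition says that $\sum_i\lambda_iA_i/(A_iy+B_i)\neq0$, that is, $F'(y)\neq0$.
\end{proof}

Set $x_i=B_i/A_i>0$ and $P_i(y)=y+x_i$, so that $F'=\sum_i\lambda_i/P_i$.

\begin{lemma}\label{rolle}
Assume that $F$ is not constant and has at least $n+1$ distinct positive roots. Then it has exactly $n+1$, and they are simple. Moreover, the $x_i$ are distinct, and
\begin{equation}\label{factor}
\sum_{i=1}^{n+2}\frac{\lambda_i}{P_i}=\kappa\,\frac{(c_1-y)\cdots(c_n-y)}{P_1\cdots P_{n+2}}\quad\text{with}\quad \kappa\neq0\quad\text{and}\quad c_1,\ldots,c_n>0.
\end{equation}
\end{lemma}

\begin{proof}
Write $F'=H/Q$, where $Q$ is the product of the distinct polynomials among the $P_i$, and let $d=\deg Q$. The polynomial $H$ is non-zero, and $\deg H\leq d-2\leq n$ because $\sum_i\lambda_i=0$. By Rolle's theorem, $H$ vanishes strictly between any two roots of $F$. Hence $F$ has exactly $n+1$ positive roots, $d=n+2$, and $H$ has one root in each of the $n$ gaps between them and no other root.
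\end{proof}

\section{Proof of the ``only if'' direction of Theorem~\ref{main}}\label{onlyif}

\begin{lemma}\label{key}
Let $m\geq0$, let $P_i=y+x_i$ with $0<x_1<\cdots<x_{m+2}$, and let $c_1,\ldots,c_m>0$. Then there are positive numbers $\gamma_1,\ldots,\gamma_{m+1}$ such that
\begin{equation}\label{expand}
\frac{(c_1-y)\cdots(c_m-y)}{P_1\cdots P_{m+2}}=\sum_{k=1}^{m+1}(-1)^{k-1}\gamma_k\left(\frac1{P_k}-\frac1{P_{k+1}}\right).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$, take $\gamma_1=1/(x_2-x_1)$. For $m\geq1$, we have
\[
c_m-y=aP_{m+2}-bP_1,\quad\text{where}\quad a=\frac{c_m+x_1}{x_{m+2}-x_1}>0\quad\text{and}\quad b=\frac{c_m+x_{m+2}}{x_{m+2}-x_1}>0.
\]
So the left side of \eqref{expand} equals
\[
a\,\frac{(c_1-y)\cdots(c_{m-1}-y)}{P_1\cdots P_{m+1}}-b\,\frac{(c_1-y)\cdots(c_{m-1}-y)}{P_2\cdots P_{m+2}}.
\]
By induction these two fractions have expansions of the required form, with positive coefficients $\gamma'_1,\ldots,\gamma'_m$ and $\gamma''_1,\ldots,\gamma''_m$. In the second one the indices of the $P_i$ are shifted by one, which absorbs the minus sign. Thus \eqref{expand} holds with $\gamma_k=a\gamma'_k+b\gamma''_{k-1}>0$, where $\gamma'_{m+1}=\gamma''_0=0$.
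\end{proof}

Assume now that \eqref{sys} has $n+1$ non-degenerate positive solutions. Since $C\cdot Dv(z)$ is invertible at these solutions, $C$ has rank $n$ and $K$ is a plane. The open sector $K\cap\R_{>0}^{n+2}$ contains the $n+1$ vectors $v(z)$. Choose $A$ and $B$ in this sector, close enough to its two edges that these vectors lie in $\R_{>0}A+\R_{>0}B$. By Proposition~\ref{gale}, the function $F$ has $n+1$ simple positive roots, so Lemma~\ref{rolle} applies. Number $\W$ so that $x_1<\cdots<x_{n+2}$. Then \eqref{factor} and Lemma~\ref{key} give
\[
\sum_{i=1}^{n+2}\frac{\lambda_i}{P_i}=\kappa\sum_{k=1}^{n+1}(-1)^{k-1}\gamma_k\left(\frac1{P_k}-\frac1{P_{k+1}}\right).
\]
Adding up the coefficients of $1/P_1,\ldots,1/P_k$ on each side, we get $\mu_k=\kappa(-1)^{k-1}\gamma_k$. Hence the affine relation $\lambda/\kappa$ satisfies \eqref{alt}, and Lemma~\ref{L:alt} completes the proof.\qed

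\begin{remark}\label{bound}
With $n+2$ non-degenerate positive solutions, the same choice of $A$ and $B$ would contradict Lemma~\ref{rolle}. This recovers the bound $n+1$ of~\cite{B}.
\end{remark}

\section{Proof of the ``if'' direction of Theorem~\ref{main}}\label{if}

By Lemma~\ref{L:alt}, we may assume \eqref{alt}. Multiply the relation by a positive number so that the positive $\lambda_i$ add up to $1$. The negative ones then add up to $-1$. Define $u_1<\cdots<u_{n+2}$ and $t_1>\cdots>t_{n+2}$ by
\[
u_1=0,\qquad u_{k+1}=u_k+\frac{2}{|\mu_k|},\qquad t_i=e^{-u_i}.
\]

\begin{proposition}\label{construct}
The system
\begin{equation}\label{explicit}
(t_1-t_{n+2})\,z^{w_i}=(t_i-t_{n+2})\,e^{1/\lambda_1}z^{w_1}+(t_1-t_i)\,z^{w_{n+2}}\quad\text{for}\quad i=2,\ldots,n+1
\end{equation}
is supported on $\W$ and has $n+1$ non-degenerate positive solutions.
\end{proposition}

\begin{proof}
All the displayed coefficients are non-zero, so the support is $\W$ and the coefficient matrix has rank $n$. Substitution shows that its kernel has the basis $B=(e^{-1/\lambda_1},1,\ldots,1)$, $A=(t_iB_i)_i$. For this basis,
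\[
F(e^u)=-1+\sum_{i=1}^{n+2}\lambda_i\log(1+e^{u-u_i}).
\]
We compare this function with
\[
L(u)=-1+\sum_{i=1}^{n+2}\lambda_i\max(0,u-u_i).
\]
We have $L(u_1)=-1$. On $[u_k,u_{k+1}]$ the slope of $L$ is $\mu_k$, so $L(u_{k+1})-L(u_k)=2(-1)^{k-1}$. Therefore $L(u_k)=(-1)^k$ for $k=1,\ldots,n+2$.

Since $0\leq\log(1+e^u)-\max(0,u)\leq\log2$ for all real $u$, our normalization of the $\lambda_i$ gives
\[
|F(e^u)-L(u)|\leq\log2<1.
\]
Thus $F(e^{u_k})$ has sign $(-1)^k$, and $F$ has a root in each of the $n+1$ intervals $(e^{u_k},e^{u_{k+1}})$. These roots are simple by Lemma~\ref{rolle}. By Proposition~\ref{gale} they give $n+1$ non-degenerate positive solutions of \eqref{explicit}, and by Remark~\ref{bound} there are no more.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{example}\label{ex}
Let $n=3$, let $w_1=0$, let $w_2,w_3,w_4$ be the standard basis of $\R^3$, and let $w_5=(2,-2,2)$. The relation $\lambda=\frac14(1,-2,2,-2,1)$ has partial sums $\frac14,-\frac14,\frac14,-\frac14$. With $q=e^{-8}$, Proposition~\ref{construct} shows that the system
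\[
(1-q^4)\,z_j=e^4(q^j-q^4)+(1-q^j)\,z_1^2z_2^{-2}z_3^2\quad\text{for}\quad j=1,2,3
\]
has four non-degenerate positive solutions.

This example also shows that $s$ must be rounded up in Theorem~\ref{main}. For $n=3$ the inequalities of~\cite{EH} are $\alpha_1<\beta_4<\alpha_1+\alpha_2$. They hold when the left side of the relation has the three coefficients $1,2,1$ and the right side has $2,2$. With only two terms on the left, every numbering would give $\alpha_1=2\geq\beta_4$.
\end{example}

\end{document}
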